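\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{mainthm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cN}{\mathcal N}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\bdg}{\mathbf g}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Partial Resolutions via Diagonal Matrices]{Partial Resolutions and ALE Metrics via Diagonal Matrices}
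\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be a finite subgroup of $\U(n)$ whose action on $\C^n\setminus\{0\}$ is free. Sardo Infirri associated to $\Gamma$ a family of K\"ahler quotients $X_\zeta$. He showed that $X_0$ is $\C^n/\Gamma$, that the other members are partial resolutions of it, and that their metrics are asymptotically locally Euclidean (ALE).

A short proof of this theorem is given. Joint eigenvalues serve as coordinates, and the metric is expressed as the distance to the tangent space of a complex orbit. Fourth-order decay then follows from Pythagoras' theorem and the fact that a commutator with a diagonal matrix has zero diagonal.
\end{abstract}

\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

The subject of this paper is the isolated quotient singularity $X=\C^n/\Gamma$, where $n\geq2$ and the finite group $\Gamma\subset\U(n)$ acts freely away from $0$. Its purpose is to show that the basic properties of the moduli spaces $X_\zeta$ lying over $X$ follow from a little linear algebra and the implicit function theorem.

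\subsection{Background}

For $\Gamma\subset\SU(2)$, Kronheimer \cite{Kro} obtained the minimal resolution of $X$, together with ALE hyper-K\"ahler metrics on it, as a quotient of a space of $\Gamma$-equivariant matrices. Sardo Infirri \cite{SI} extended the construction to $\Gamma\subset\U(n)$, where it gives K\"ahler quotients $X_\zeta$ depending on a central value $\zeta$ of a moment map.

His proof follows Kronheimer's. It identifies $X_0$ through a larger quotient, the symmetric product of $\C^n$, and obtains the partial resolutions by comparing stable loci. For the metric, it shows that a principal bundle over the smooth part of $X_0$ is flat. It then applies the Duistermaat--Heckman formula \cite{DH} to the variation of the K\"ahler form, and uses the constancy of the complex structure to pass from the form to the metric.

The algebraic side was later treated in terms of equivariant sheaves by Craw and Ishii \cite[\S2]{CI}. Later work on the metrics, such as \cite[\S3]{DW}, quotes the original proof. In Kronheimer's case, the leading correction to the flat metric was computed by Auvray \cite{Auv}.

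\subsection{Main Results}

Write $X^\circ=(\C^n\setminus\{0\})/\Gamma$. This is the smooth locus of $X$ unless $\Gamma$ is trivial.

\begin{mainthm}[Sardo Infirri; cf.\ Thms.~\ref{thm:partial} and~\ref{thm:ale} below]
Let $X_\zeta$ be the quotients defined in Section~\ref{sec:setup}.
\begin{enumerate}
\item The varieties $X_0$ and $X$ are isomorphic.
\item For rational $\zeta$, the natural morphism $X_\zeta\to X_0$ is a partial resolution: it is projective, and it is an isomorphism over $X^\circ$.
\item For every real $\zeta$, the quotient metric on $X_\zeta$ is ALE. Outside a compact set it has a convergent expansion
\[
\bdg_\zeta=\delta+\sum_{k\geq2}h_k(\theta)\,r^{-2k},
\]
which can be differentiated termwise.
\end{enumerate}
\end{mainthm}

These are Theorems 4.2, 4.7 and 5.1 of \cite{SI}, which together form its main theorem. The introduction of \cite{SI} also calls the morphisms birational. This must be understood as referring to the component of $X_\zeta$ which dominates $X$, because there can be further components over the origin (Remark~\ref{rmk:components}).

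\subsection{Methods}

The proof works throughout with the complex orbits of diagonal matrices. A one-line estimate for triangular matrices shows that $X_\zeta$ is proper over $X$ and that $X_0$ has only one point over the origin. The diagonal matrices then give an explicit inverse to $X_\zeta\to X$, which proves (1) and (2) at once. For (3), the metric is written as a difference of two squares, neither of which changes to first order in $\zeta$. No connection, curvature or variation formula is needed. The chart at infinity, its analytic dependence on the parameter and the compactness of its complement, which are left implicit in \cite{SI}, are obtained along the way.

Several ingredients are borrowed. The eigenvector argument of Lemma~\ref{lemma:orbit}, the orthogonality relation \eqref{eq:orth} and the use of scaling are Kronheimer's, and all appear in \cite{SI}. The maps in both directions between the moduli space and $X$ occur in \cite[Prop.~2.2]{CI}. Lemma~\ref{lemma:bound} is a version for commuting tuples of Henrici's bound on the departure from normality \cite{Hen}, and the monotonicity argument in Proposition~\ref{prop:fibres} is that of Kempf and Ness \cite{KN}. Computing quotient metrics along complex orbits goes back to \cite{HKLR}, and Carron \cite{Car} uses the implicit function theorem to solve moment map equations at infinity for Hilbert schemes of points. The contribution here is the way these ideas are combined, and in particular the direct derivation of the decay rate from \eqref{eq:H}.

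The only facts quoted about quotients are the standard ones which give $X_\zeta$ its algebraic structure (\S\ref{sec:git}) and its metric (\S\ref{sec:metric}). No result of \cite{SI} is used.

\subsection{Outline}

Section~\ref{sec:setup} recalls the definition of $X_\zeta$. Section~\ref{sec:partial} proves parts (1) and (2) of the theorem, and Section~\ref{sec:ale} proves part (3).

\section{Construction of $X_\zeta$}
\label{sec:setup}

\subsection{Commuting Matrices}

Put $Q=\C^n$ and $m=|\Gamma|$. Let $R$ be the regular representation of $\Gamma$, with orthonormal basis $\{e_\gamma\}$ and action $\gamma e_{\gamma'}=e_{\gamma\gamma'}$. Let $M=(Q\otimes\End R)^\Gamma$. An element of $M$ is a $\Gamma$-equivariant linear map $\alpha\colon R\to Q\otimes R$, and has components $\alpha_1,\dots,\alpha_n\in\End R$. Let $\cN\subset M$ be the variety on which the components commute. Varieties are taken to be reduced, but need not be irreducible.

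Give $\End R$ and $M$ the real inner products
\[
\ip ab=\tfrac1m\operatorname{Re}\trace(ab^*),\qquad
\ip\alpha\beta=\sum_i\ip{\alpha_i}{\beta_i}.
\]
The factor $1/m$, absent from \cite{SI}, only multiplies the metrics by a constant.

The group $G=\GL(R)^\Gamma/\C^*$ acts on $M$ and $\cN$ by conjugating each component; the action is written $g\cdot\alpha$. Its Lie algebra $\fg$ consists of the traceless $\Gamma$-endomorphisms of $R$. Write $\fg=\fk\oplus\fp$ for the splitting into skew-Hermitian and Hermitian parts. The polar decomposition reads $G=K\exp\fp$, where $K=\U(R)^\Gamma/\U(1)$.

\subsection{Moment Map}

Up to a constant factor, the moment map of $K$ is the $K$-equivariant quadratic map
\[
\mu\colon M\to\fp,\qquad \mu(\alpha)=\sum_i[\alpha_i^*,\alpha_i].
\]
For any Hermitian $s\in\End R$, equivariant or not, cyclicity of the trace gives
\begin{equation}\label{eq:mu}
\ip{\mu(\alpha)}s=-\ip{[s,\alpha]}\alpha .
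\end{equation}
Since the operator $[s,\,\cdot\,]$ is self-adjoint, differentiation gives
\begin{equation}\label{eq:dmu}
\ip{d\mu_\alpha(a)}s=-2\ip{[s,\alpha]}a,\qquad a\in M.
\end{equation}

From now on $\zeta\in\fp$ is central, that is, it acts by a real scalar on each isotypic summand of $R$. It is called \emph{rational} if these scalars are rational. The spaces to be studied are
\[
X_\zeta=\bigl(\cN\cap\mu^{-1}(\zeta)\bigr)/K .
\]

\subsection{Algebraic Structure}
\label{sec:git}

For rational $\zeta$, the space $X_\zeta$ is made into a variety by the following standard facts \cite{KN}, \cite[\S\S2 and~6]{King}. A suitable multiple of $\zeta$ determines a character $\chi$ of $G$, trivial if $\zeta=0$. The $\chi$-semistable points form a $G$-invariant open set $\cN^{\mathrm{ss}}\subset\cN$, which contains $\cN\cap\mu^{-1}(\zeta)$. The $G$-invariant quotient morphism
\[
\cN^{\mathrm{ss}}\longrightarrow\Proj\bigoplus_{k\geq0}\C[\cN]^{G,\chi^k}
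\]
induces a bijection from $X_\zeta$ onto its target, and the two are identified. In particular $X_0=\Spec\C[\cN]^G$. The inclusion $\cN^{\mathrm{ss}}\subset\cN$ induces a projective morphism $\rho_\zeta\colon X_\zeta\to X_0$, which is the natural morphism of the theorem.

\section{Eigenvalues and Partial Resolutions}
\label{sec:partial}

\subsection{Diagonal Matrices}

For $x\in Q$, define $D_x\in\cN$ by
\[
D_xe_\gamma=\gamma x\otimes e_\gamma .
\]
The components of $D_x$ are diagonal and depend linearly on $x$. One has $|D_x|=|x|$ and $\mu(D_x)=0$. A commutator with a diagonal matrix has zero diagonal, so
\begin{equation}\label{eq:orth}
\ip{[\xi,D_x]}{D_v}=0\qquad\text{for all }\xi\in\fg\text{ and }x,v\in Q.
\end{equation}

Call $x\in Q$ an \emph{eigenvalue} of $\alpha\in\cN$ if $\alpha w=x\otimes w$ for some non-zero $w\in R$. As the components of $\alpha$ commute, they are simultaneously upper triangular in some orthonormal basis of $R$. The diagonal entries, regarded as vectors in $Q$, are the eigenvalues.

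\begin{lemma}\label{lemma:orbit}
Suppose that $\alpha\in\cN$ has an eigenvalue $x\neq0$. Then:
\begin{enumerate}
\item $\alpha\in G\cdot D_x$;
\item every $\Gamma$-endomorphism of $R$ which commutes with $\alpha$ is a scalar;
\item the map $\fp\to\fp$, $s\mapsto\mu(e^s\cdot\alpha)$, has invertible derivative at $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\alpha w=x\otimes w$ with $w\ne0$, then $\alpha(\gamma w)=\gamma x\otimes\gamma w$. The $m$ eigenvalues $\gamma x$ are distinct because $\Gamma$ acts freely, so the vectors $\gamma w$ form a basis of $R$. The $\Gamma$-automorphism $e_\gamma\mapsto\gamma w$ conjugates $D_x$ to $\alpha$, which proves (1). An endomorphism as in (2) preserves the eigenline $\C w$, so it multiplies $w$, and hence every $\gamma w$, by the same scalar. Finally, \eqref{eq:dmu} and (2) show that the derivative $L$ in (3) satisfies $\ip{Ls}s=-2|[s,\alpha]|^2<0$ for $s\neq0$.
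\end{proof}

It follows that the eigenvalues of any $\alpha\in\cN$ form a single $\Gamma$-orbit $\pi(\alpha)\in X$, possibly $\{0\}$. The triangular form shows that
\begin{equation}\label{eq:trace}
f(\pi(\alpha))=\tfrac1m\trace f(\alpha_1,\dots,\alpha_n)\qquad\text{for }f\in\C[Q]^\Gamma,
\end{equation}
so $\pi\colon\cN\to X$ is a $G$-invariant morphism. For $x\neq0$, its fibre over $\Gamma x$ is the orbit $G\cdot D_x$, which is therefore closed.

\begin{lemma}\label{lemma:bound}
If $\pi(\alpha)=\Gamma x$, then $|\alpha|^2\leq|x|^2+m\,|\mu(\alpha)|$.
\end{lemma}

\begin{proof}
Take an orthonormal basis in which $\alpha$ is upper triangular, with entries $a_{jk}\in Q$; thus $|a_{jj}|=|x|$. In this basis let $s=\diag(1,\dots,m)$, so that $|s|\leq m$. By \eqref{eq:mu},
\[
|\alpha|^2-|x|^2=\frac1m\sum_{j<k}|a_{jk}|^2
\leq\frac1m\sum_{j<k}(k-j)|a_{jk}|^2=\ip{\mu(\alpha)}s .\qedhere
\]
\end{proof}

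\subsection{Fibres of the Eigenvalue Map}

Let $\pi_\zeta\colon X_\zeta\to X$ be the continuous map induced by $\pi$.

\begin{prop}\label{prop:fibres}
For every real $\zeta$, the map $\pi_\zeta$ is proper, and is bijective over $X^\circ$. The map $\pi_0$ is bijective over all of $X$.
\end{prop}

\begin{proof}
Lemma~\ref{lemma:bound} gives properness. It also shows that $\alpha=0$ is the only point of $\cN\cap\mu^{-1}(0)$ over the origin. It remains to show that, for $x\neq0$, the orbit $O=G\cdot D_x$ meets $\mu^{-1}(\zeta)$ in exactly one $K$-orbit.

The set $\mu(O)$ is open in $\fp$ by Lemma~\ref{lemma:orbit}(3). It is also closed, since $O$ is closed and $\mu|_O$ is therefore proper by Lemma~\ref{lemma:bound}. Hence $\mu(O)=\fp$, and $O$ meets $\mu^{-1}(\zeta)$.

Suppose that $\alpha$ and $ke^s\cdot\alpha$ both lie in $O\cap\mu^{-1}(\zeta)$, with $k\in K$ and $s\in\fp$. As $\zeta$ is central, $\mu(e^s\cdot\alpha)=\zeta$ as well. So the function $t\mapsto\ip{\mu(e^{ts}\cdot\alpha)}s$ takes equal values at $0$ and $1$. By \eqref{eq:dmu} its derivative is $-2|[s,e^{ts}\cdot\alpha]|^2$, and Lemma~\ref{lemma:orbit}(2) forces $s=0$.
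\end{proof}

\subsection{Zero and Non-zero Momentum}

\begin{thm}\label{thm:partial}
The map $\pi_0\colon X_0\to X$ is an isomorphism of varieties. For rational $\zeta$, the projective morphism $\rho_\zeta\colon X_\zeta\to X_0\cong X$ is an isomorphism over $X^\circ$.
\end{thm}

\begin{proof}
Since $\pi$ is a $G$-invariant morphism, $\pi_0$ and $\pi_\zeta=\pi_0\circ\rho_\zeta$ are morphisms. Put $V=Q$ if $\zeta=0$, and $V=Q\setminus\{0\}$ otherwise. It suffices to show that $\pi_\zeta$ is an isomorphism over $V/\Gamma$.

For $x\in V$, the orbit of $D_x$ meets $\mu^{-1}(\zeta)$, so $D_x$ is semistable. Thus $x\mapsto[D_x]$ is a morphism $V\to X_\zeta$. By Proposition~\ref{prop:fibres}, it sends $x$ to the unique point over $\Gamma x$. It is therefore $\Gamma$-invariant, and descends to a morphism $V/\Gamma\to\pi_\zeta^{-1}(V/\Gamma)$ which is inverse to $\pi_\zeta$ on points. Morphisms of varieties are determined by their values on points, so it is the inverse morphism.
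\end{proof}

\begin{rmk}\label{rmk:components}
The closure $Y_\zeta$ of $\pi_\zeta^{-1}(X^\circ)$ is thus irreducible, and is projective and birational over $X$. Any other component of $X_\zeta$ lies over the origin. That these moduli spaces can be reducible is known from \cite{CMT}, and here is a small example.

Let $\Gamma$ be the fourth roots of unity, acting by scalars. Choose an orthonormal basis $f_0,\dots,f_3$ of $R$ with $\gamma f_j=\gamma^{-j}f_j$. For unit vectors $a,b\in Q$, put
\[
\alpha f_0=a\otimes f_1,\qquad \alpha f_2=b\otimes f_3,\qquad \alpha f_1=\alpha f_3=0 .
\]
All products $\alpha_i\alpha_j$ vanish, and $\mu(\alpha)$ equals $\zeta=\diag(1,-1,1,-1)$. The $K$-orbits of these points are parametrised by $\PP^{n-1}\times\PP^{n-1}$. Hence $\pi_\zeta^{-1}(0)$ has dimension at least $2n-2\geq n$, and cannot be contained in $Y_\zeta$.
\end{rmk}

\section{ALE Metrics}
\label{sec:ale}

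\subsection{The Quotient Metric}
\label{sec:metric}

Let $Z$ be the open subset of $\mu^{-1}(\zeta)\subset M$ on which $K$ acts freely. It is a submanifold of $M$ with $T_\alpha Z=\ker d\mu_\alpha$. The quotient $Z/K$ is a K\"ahler manifold, in which the image $[a]$ of a vector $a\in T_\alpha Z$ has length $\dist(a,[\fk,\alpha])$; see \cite[\S3]{HKLR}. The metric $\bdg_\zeta$ is the restriction of this metric. By Lemma~\ref{lemma:orbit}(2), $Z/K$ contains $\pi_\zeta^{-1}(X^\circ)$, which is the only part of $X_\zeta$ that matters at infinity.

Both $a$ and $[\fk,\alpha]$ lie in $T_\alpha Z$, which is orthogonal to $[\fp,\alpha]$ by \eqref{eq:dmu}. So $\fk$ may be replaced by $\fg$:
\begin{equation}\label{eq:dist}
\bdg_\zeta([a],[a])=\dist(a,[\fg,\alpha])^2 .
\end{equation}

\subsection{The Expansion at Infinity}

Write $x=r\theta$, with $\theta$ in the unit sphere $S\subset Q$, and let $\delta$ be the Euclidean metric on $Q$.

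\begin{thm}\label{thm:ale}
For every real $\zeta$ there is an $r_0$ such that $\pi_\zeta$ maps the complement of a compact subset of $X_\zeta$ diffeomorphically onto $\{r>r_0\}/\Gamma$. In the resulting coordinates,
\[
\bdg_\zeta=\delta+\sum_{k\geq2}h_k(\theta)\,r^{-2k},
\]
where the coefficients $h_k$ are real-analytic on $S$, and the series converges and can be differentiated termwise. Moreover $|\partial^p(\bdg_\zeta-\delta)|=O(r^{-4-p})$ for all $p\geq0$, so $\bdg_\zeta$ is ALE in the sense of \cite{Kro}.
\end{thm}

\begin{proof}
\emph{The chart.} Lemma~\ref{lemma:orbit}(3) allows the analytic implicit function theorem to be applied along the compact set $S$. It gives a real-analytic map $s\colon S\times(-\varepsilon,\varepsilon)\to\fp$ with
\[
\mu\bigl(e^{s(\theta,t)}\cdot D_\theta\bigr)=t\zeta,\qquad s(\theta,0)=0 .
\]
For $r>r_0=\varepsilon^{-1/2}$, put $\alpha(x)=e^{s(\theta,r^{-2})}\cdot D_x$. Since $\mu$ is quadratic, $\mu(\alpha(x))=\zeta$. By Proposition~\ref{prop:fibres}, $[\alpha(x)]$ is the unique point of $X_\zeta$ over $\Gamma x$, and the points not of this form make up a compact set. The smooth map $\Gamma x\mapsto[\alpha(x)]$ is an embedding into $Z/K$, because its inverse $\pi_\zeta$ is given by the traces \eqref{eq:trace}, which extend smoothly to $Z/K$.

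\emph{The metric.} The derivative of $\alpha(x)$ in a direction $v\in Q$ is
\[
e^s\cdot D_v+[\xi,\alpha(x)],\qquad\text{where }\xi=(\partial_ve^s)e^{-s}\in\fg .
\]
The second term does not affect the distance in \eqref{eq:dist}. For $s=s(\theta,t)$, let $P=P(\theta,t)$ be the orthogonal projection of $M$ onto $[\fg,e^s\cdot D_\theta]$, and define a quadratic form on $Q$ by
\begin{equation}\label{eq:H}
H(\theta,t)(v)=|e^s\cdot D_v|^2-|P(e^s\cdot D_v)|^2 .
\end{equation}
By \eqref{eq:dist} and Pythagoras' theorem, the metric at $x=r\theta$ is $H(\theta,r^{-2})$. The linear map $A\colon\xi\mapsto[\xi,e^s\cdot D_\theta]$ is injective on $\fg$ by Lemma~\ref{lemma:orbit}(2). Hence $P=A(A^*A)^{-1}A^*$ is real-analytic in $(\theta,t)$, and so is $H$.

\emph{The decay.} Since $s=O(t)$, the relation \eqref{eq:orth} gives
\[
|e^s\cdot D_v|^2=|D_v|^2+2\ip{[s,D_v]}{D_v}+O(t^2)=|v|^2+O(t^2).
\]
The same relation says that $P(e^s\cdot D_v)$ vanishes at $t=0$, so the second square in \eqref{eq:H} is $O(t^2)$. Therefore $H=\delta+t^2B(\theta,t)$ with $B$ real-analytic, and
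\[
\bdg_\zeta=\delta+r^{-4}B(\theta,r^{-2}).
\]

As $S$ is compact, $B$ extends holomorphically to the product of a complex neighbourhood of $S$ and a disc about $t=0$. Its Taylor series in $t$ converges there locally uniformly with all derivatives. After increasing $r_0$, this gives the expansion. Finally, a Cartesian derivative takes any function of the form $r^{-j}B(\theta,r^{-2})$ to one of the same form with $j$ replaced by $j+1$, which gives the stated bounds.
\end{proof}

\end{document}
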